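\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{Th}{Theorem}
\newtheorem{Def}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Cor}{Corollary}
\newtheorem{Remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\renewcommand{\L}{\mathbb{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\p}{\varphi}
\newcommand{\e}{\varepsilon}
\numberwithin{equation}{section}

\title{Minimax estimation of a Poisson intensity\\ on an arbitrary convex class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract }
When the intensity of a Poisson process may vanish, be unbounded or have infinite support, minimax rates for the $\L_2$-loss have so far been found class by class. We show that one principle governs them. For every convex class, Fano's lower bound, that is the best packing of a Kullback--Leibler ball of the class, gives the minimax risk up to the factor $(\log\log\N)^{3/2}$, where $\N$ is a covering number of the class. No relation between the loss and the Hellinger distance is needed, and the target may be any affine function of the intensity with values in a Hilbert space. Classes with infinite support often have $\N=\infty$. For those that are stable under localization and have polynomial entropy on unit cubes, the factor is $(\log n)^{3/2}$. An entropy sum gives the exact rate when one scale dominates, and an example shows that some logarithmic term is unavoidable in general. For $\L_p$-losses, $1<p<\infty$, the factor is $(\log\log\N)^2$. For an arbitrary norm and a class with polynomial entropy, Fano's bound still gives the exponent of the rate. The results extend to density estimation and to Gaussian white noise.

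\section{Introduction}

\subsection{Motivations}

We ask which feature of a class of intensities determines how well its members can be estimated.

Reynaud-Bouret and Rivoirard \cite{rr08,rr10} studied the $\L_2$-loss on the real line without any assumption on the support. On Besov balls $\mathcal B^\alpha_{p,q}$, they found that the usual rate survives when $p\le2$ and deteriorates when $p>2$. A similar effect had been observed for H\"older densities by Juditsky and Lambert-Lacroix \cite{jll}, and it was called the curse of support in \cite{rrt}. Goldenshluger and Lepski \cite{gl} found four regimes for $\L_p$-losses on anisotropic classes,  and Lepski and Willer \cite{lw} treated indirect observations. In each of these papers, an estimator is designed for one scale of classes, a lower bound is proved separately, and the two turn out to match up to logarithmic terms.

General theories explain such a match in two situations. In the first one, the loss is the Hellinger distance or is comparable to it. The rate is then given by a metric entropy equation, due to Le~Cam \cite{lecam}, Birg\'e \cite{bir83,bir07} and Yang and Barron \cite{yb}. Exact versions for convex classes are proved in \cite{ney,sn}. In the second one, the class is convex and the target is a real linear functional. The rate is then given by the hardest pair of hypotheses, as shown by Donoho and Liu \cite{dl}; see also \cite{jn09,pw}.

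The problem of \cite{rr08} falls under neither theory. Its classes have infinite entropy, and the ratio between the $\L_2$ and Hellinger distances depends on the unknown intensity. Less is known in such cases. Birg\'e \cite{bir14} proved general upper bounds for the $\L_2$-loss, with a finite reference measure and with terms that depend on the large values of the density. Juditsky and Nemirovski \cite{jn18} obtained nearly minimax estimates in Gaussian noise for special families of convex sets and norms. Lacour, Massart and Rivoirard \cite{lmr} extended model selection to $\ell_p$-losses in sequence models. For general convex models, the upper and lower bounds of Chen \textit{et al.}\ \cite{chen} on the sample size may differ by the logarithm of a covering number, which is a power of $n$ in nonparametric problems. To our knowledge, even the exponent of the rate has not been characterized for a general convex class under the $\L_2$-loss.

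Our framework is as follows. Let $\mu$ be a $\sigma$-finite measure on a standard Borel space $E$, and let $\F$ be a \emph{convex} set of non-negative functions of $\L_1(\mu)$. For a real $n>0$, we observe a Poisson process $N$ with mean measure $nf\,d\mu$, where $f\in\F$ is unknown. We wish to estimate $Tf$, where $T$ is a non-constant \emph{affine} map from $\F$ onto a bounded subset of a separable Banach space $(\B,\|\cdot\|)$. For $q\ge1$, we set
$$
R_q(n)=\inf_{\hat T}\ \sup_{f\in\F}\ \bigl(\E_f\|\hat T-Tf\|^q\bigr)^{1/q},\qquad R(n)=R_2(n),
$$
where randomized estimators are allowed. The problem of \cite{rr08} corresponds to $Tf=f$ and $\B=\L_2(\R)$. Taking for $T$ the inverse of a linear operator gives Poisson inverse problems.

\subsection{The packing bound}

The Kullback--Leibler divergence between the laws of $N$ under $f$ and under $g$ is $nK(f,g)$, where
$$
K(f,g)=\int\Bigl(f\log\frac fg-f+g\Bigr)d\mu .
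$$

\begin{Def}
For $r\ge1$, let $\p_r(n)$ be the supremum of $\min_{i\ne j}\|Tf_i-Tf_j\|$ over all integers $M\ge e^r$ and all $g,f_1,\dots,f_M\in\F$ such that
$$
\forall\,i\le M,\qquad nK(f_i,g)\le r .
$$
The packing bound is $\p(n)=\sup_{r\ge1}\p_r(n)$.
\end{Def}

Up to a constant, $\p(n)$ is the lower bound given by the usual application of Fano's lemma \cite{has}. It only involves the divergence and the loss between pairs of elements of $\F$.

We also need a very coarse measure of the size of $\F$ that makes sense for infinite supports.

\begin{Def}
For an integer $L\ge1$, the list risk is
$$
\Lambda_L(n)=\inf\ \sup_{f\in\F}\ \Bigl(\E_f\min_i\|\hat T_i-Tf\|^2\Bigr)^{1/2},
$$
where the infimum is over all families $(\hat T_i)$ of at most $\exp(2^L)$ estimators.
\end{Def}

Let $\N(\e)$ be the number of balls of radius $\e$ needed to cover $T(\F)$. Constant estimators show that
\begin{equation}\label{cover}
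\log\N(\e)\le2^L\quad\Longrightarrow\quad\Lambda_L(n)\le\e .
\end{equation}

\subsection{Overview of the paper}

Theorem \ref{main} is a converse to Fano's bound. When $\B$ is a Hilbert space, $R(n)$ equals $\p(n)+\Lambda_L(n)$ up to a factor of order $L^{3/2}$. The list may be doubly exponentially long in $L$, so $L$ of order $\log n$ is enough to remove the term $\Lambda_L(n)$ in most problems. We check this for classes with polynomial entropy (Corollary \ref{compact}) and for classes with infinite support (Theorem \ref{support}). Theorem \ref{sum} gives bounds without a logarithmic term, and Theorem \ref{norms} deals with other norms. Theorem \ref{gap} shows that the exponent $3/2$ cannot be replaced by a number smaller than $1/2$.

The proof is Bayesian. We reveal to the statistician a label of $f$ with posterior entropy $r$, and we let the observations arrive over time. They carry at most $r$ units of information on the label. So, at some time, the posterior means of $f$ given the label are at divergence of order $r/n$ from their average. By convexity these means belong to $\F$, and the definition of $\p$ allows us to merge them into few groups. This halves the entropy of the label, at a cost of order $\p(n)$. After $L$ such steps the label can be dropped.

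Several ingredients come from earlier work. The use of the chain rule to find a time at which little information arrives is in \cite{yb}. The entropy of a label as a potential, its compression, and the passage to minimax bounds by duality appear in the analysis of bandit problems \cite{rvr,dvr,ls}, and the role of convexity there is stressed in \cite{frss,chen}. The sum over scales is modelled on Dudley's chaining. What we add is the repeated merging of posterior means by local packings, with a control of the accumulated error.

Our results concern the value of the minimax risk. The estimators come from the minimax theorem. They depend on $\F$, and we make no claim about their computation.

\subsection{Outlines}

Section \ref{s2} states the main result. Section \ref{s3} treats exact rates, infinite supports, other losses and other models. Section \ref{s4} discusses the logarithmic term. All proofs are in Section \ref{s5}.

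\section{The main result}\label{s2}

\begin{Th}\label{main}
Assume that $\B$ is a Hilbert space. There is an absolute constant $C$ such that, for all $n>0$ and all integers $L\ge1$,
$$
\max\Bigl\{\frac{\p(n)}{70},\ \Lambda_L(n)\Bigr\}\ \le\ R(n)\ \le\ C\bigl(\Lambda_L(n)+L^{3/2}\p(n)\bigr).
$$
\end{Th}

Nothing is assumed about the smoothness, the support or the size of the intensities, and $T$ need not be continuous in any sense.

We may choose $L$ by applying (\ref{cover}) with $\e=\p(n)$. Since $\p(n)\ge\p(1)/n>0$ for $n\ge1$ (see Lemma \ref{lphi}), we obtain the following statement.

\begin{Cor}\label{compact}
If $\B$ is a Hilbert space, then
$$
\frac{\p(n)}{70}\le R(n)\le C\,\bigl(\log\log[16\,\N(\p(n))]\bigr)^{3/2}\,\p(n).
$$
Assume in addition that $T(\F)$ has polynomial entropy, that is $\log\N(\e)\le A\e^{-A}$ for some $A$ and all $\e\le1$. Then $R(n)\le C'(\log n)^{3/2}\p(n)$ for $n\ge2$, where $C'$ does not depend on $n$.
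\end{Cor}

The size of the class thus enters only through an iterated logarithm. The rate itself is local. It is the rate of the hardest finite subproblem contained in one Kullback--Leibler ball.

\section{Minimax results}\label{s3}

\subsection{Rates without logarithmic term}

The factor $L^{3/2}$ comes from treating all scales $r$ alike. To weight them, we set
$$
\bar\p_s(n)=\sup_{r\ge s}\ \sqrt{s/r}\;\p_r(n)\ \le\ \p(n),\qquad s\ge1 .
$$

\begin{Th}\label{sum}
If $\B$ is a Hilbert space, then, with an absolute constant $C$,
$$
R(n)\le C\Bigl(\sum_{k\ge0}\bar\p_{2^k}(n)^{2/3}\Bigr)^{3/2}.
$$
In particular, suppose that for some $\e,\gamma>0$ and $r_*\ge1$,
\begin{equation}\label{peak}
\forall\,r\ge1,\qquad\p_r(n)\le\e\,\min(r/r_*,\,r_*/r)^\gamma .
\end{equation}
Then $R(n)\le C(\gamma)\,\e$.
\end{Th}

So $R(n)$ is exactly of order $\p(n)$ when (\ref{peak}) holds with $\e$ of order $\p(n)$. The two classical situations are examples.

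If $\B=\R$, the image of a ball $\{f:nK(f,g)\le r\}$ has length at most $4r\p_1(n)$, by (\ref{radius}) below. Hence $\p_r(n)\le4r\p_1(n)/(e^r-1)$, and $R(n)$ is of order $\p_1(n)$. This is a form of the theorem of Donoho and Liu.

If $Tf=f$, $\B=\L_2(\mu)$ and all $f\in\F$ are bounded by $1$, then $K(f,g)\ge\|f-g\|_2^2/2$. When $\log\N(\e)\le\e^{-1/\alpha}$, it follows that $\p_r(n)\le C\min(\sqrt{r/n},\,r^{-\alpha})$. Theorem \ref{sum} then gives the rate $n^{-\alpha/(1+2\alpha)}$ of the entropy equation.

\subsection{Intensities with infinite support}

In this section $E=\R^d$, $\mu$ is the Lebesgue measure, $Tf=f$ and $\B=\L_2(\R^d)$. A translation invariant class has infinite covering numbers for small $\e$, so Corollary \ref{compact} does not apply to it. However, the data tell us where to build the list.

Let $(\chi_k)_{k\in\Z^d}$ be non-negative measurable functions with sum $1$, such that $\chi_k$ vanishes outside $k+(-1,1)^d$.

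\begin{Th}\label{support}
Assume that there is $A\ge1$ such that:
\begin{enumerate}
\item $\|f\|_1\le A$ and $\|f\|_2\le A$ for all $f\in\F$;
\item $A^{-1}\sum_kc_k\chi_kf\in\F$ for all $f\in\F$ and all $(c_k)\in[0,1]^{\Z^d}$;
\item for all $k$ and all $\e\le1$, the set $\{\chi_kf:f\in\F\}$ can be covered by $\exp(A\e^{-A})$ balls of $\L_2$ of radius $\e$.
\end{enumerate}
Then, for $n\ge2$,
$$
\frac{\p(n)}{70}\le R(n)\le C(\log n)^{3/2}\p(n),
$$
where $C$ depends only on $A$, $d$ and $\p(1)$.
\end{Th}

When the $\chi_k$ are translates of a smooth function, these assumptions hold for the bounded and integrable intensities of the Besov balls considered in \cite{rr08}. They involve no basis and no particular notion of regularity. For all such classes, the effect of the support on the rate can be read on the packings of Kullback--Leibler balls.

\subsection{Other losses}

Consider the following uniform convexity property, for some $q\ge2$ and $c_0>0$:
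\begin{equation}\label{uc}
\forall\,x,y\in\B,\qquad\Bigl\|\frac{x+y}2\Bigr\|^q+c_0\Bigl\|\frac{x-y}2\Bigr\|^q\le\frac{\|x\|^q+\|y\|^q}2 .
\end{equation}
It holds in $\L_p$, $1<p<\infty$, with $q=\max(p,2)$ and $c_0=\min(p-1,1)$; see \cite{bcl}.

\begin{Th}\label{norms}
Let $n>0$ and let $L\ge1$ be an integer.
\begin{enumerate}
\item If (\ref{uc}) holds, then $R(n)\le C(q,c_0)\bigl(\Lambda_L(n)+L^2\p(n)\bigr)$.
\item For any $\B$, we have $R(n)\le C\,8^{\sqrt L}\bigl(\Lambda_L(n)+\p(n)\bigr)$, where $C$ is absolute.
\end{enumerate}
The lower bound of Theorem \ref{main} holds in both cases.
\end{Th}

If $T(\F)$ has polynomial entropy, the ratio $R(n)/\p(n)$ is therefore at most of order $(\log n)^2$ for the $\L_p$-losses, $1<p<\infty$. It is at most $\exp(C'\sqrt{\log n})$ for every norm, including the $\L_1$ and supremum norms. In particular, $R(n)=\p(n)\,n^{o(1)}$.

\subsection{Other models}

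\begin{Cor}\label{iid}
Assume that $\F$ consists of probability densities. Let $R^{\rm iid}(n)$ be defined as $R(n)$, but for a sample of size $n$ with density $f$. Then
$$
\frac{\p(n)}{70}\le R^{\rm iid}(n)\le3R(n).
$$
So the upper bounds of Theorems \ref{main}, \ref{sum} and \ref{norms} and of Corollary \ref{compact} hold for $R^{\rm iid}(n)$.
\end{Cor}

For instance, consider binary regression with design distribution $P$, where the regression function lies in a convex class of functions with values in $[1/4,3/4]$. Measure the error in $\L_2(Q)$ for another distribution $Q\ll P$. Here $K$ is equivalent to the squared distance of $\L_2(P)$. Under polynomial entropy, the rate under this change of design is therefore given, up to $(\log n)^{3/2}$, by the $\L_2(Q)$-packings of the $\L_2(P)$-balls of the class.

\begin{Remark}\label{gauss}
Theorems \ref{main}, \ref{sum} and \ref{norms} also hold in Gaussian white noise of level $n^{-1/2}$. In that case $\F$ is any convex subset of a separable Hilbert space with norm $|\cdot|$, and $K(f,g)=|f-g|^2/2$. The two changes in the proofs are given in Section \ref{pother}.
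\end{Remark}

\section{How large is the logarithmic term}\label{s4}

The packing bound sees one scale at a time, whereas the contributions of different scales to the risk may add up. This already happens for bounded intensities with a large support.

\begin{Th}\label{gap}
For every integer $n\ge2$, there is a convex class of intensities on $\R$, with $\|f\|_1\le2$ and $\|f\|_\infty\le1$, such that for the $\L_2$-loss and $L=\lceil\log_2(2n)\rceil$,
$$
R(n)\ge c\sqrt L\,\bigl(\Lambda_L(n)+\p(n)\bigr),
$$
where $c>0$ is absolute.
\end{Th}

So the best exponent of $L$ in Theorem \ref{main} belongs to $[1/2,3/2]$. We do not know its value.

The assumption that $T$ is affine cannot be dropped either. Take $Tf=\int f^2$ on a H\"older ball of densities on $[0,1]$, bounded away from $0$, with smoothness $\alpha<1/4$. Then $\p(n)$ is at most of order $n^{-1/2}$, while the minimax rate is $n^{-4\alpha/(1+4\alpha)}$; see \cite{br}.

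\section{Proofs}\label{s5}

The letter $C$ denotes a constant that may vary from line to line. It is absolute unless stated otherwise.

We realize all sample sizes on one space. Consider a Poisson process on $[0,\infty)\times E$ with mean measure $dt\otimes f\,d\mu$. Let $\X_t$ be the $\sigma$-field generated by its points up to time $t$ and by an independent uniform variable, which is used for randomization. The times carry no information on $f$, so observing $N$ is equivalent to observing $\X_n$.

\subsection{Two preliminary lemmas}

Both lemmas hold for any $\B$.

\begin{Lemma}\label{lphi}
For $j\ge1$, $r\ge1$ and $f,g\in\F$ with $K(f,g)<\infty$,
\begin{gather}
\p_r(n/j)\le j\,\p_r(n),\label{scale}\\
\|Tf-Tg\|\le2\max\{1,nK(f,g)\}\,\p_1(n).\label{radius}
\end{gather}
Moreover $\p_r(n)>0$ and $\p(n)\le70R_1(n)$.
\end{Lemma}

\begin{proof}
For $\lambda\in[0,1]$, the map $f\mapsto g+\lambda(f-g)$ sends $\F$ into itself. It multiplies the distances between images under $T$ by $\lambda$. By convexity of $K(\cdot,g)$, it multiplies $K(f,g)$ by at most $\lambda$. The choice $\lambda=1/j$ gives (\ref{scale}).

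Next take $\lambda=1/\max\{1,nK(f,g)\}$. The three points $g$, $g+\lambda(f-g)/2$ and $g+\lambda(f-g)$ are admissible in the definition of $\p_1(n)$, since $3\ge e$. This gives (\ref{radius}).

If $Tf\ne Tf'$ and $g=(f+f')/2$, then $K(f,g)<\infty$. Distinct points of the segment $[g,f]$ close to $g$ show that $\p_r(n)>0$.

Finally, take a family admissible for $\p_r(n)$, with separation $\e$, and contract it with $\lambda=1/8$. The mutual information between a uniform index and $N$ is then at most $r/8\le(\log M)/8$. Since $M\ge3$, Fano's lemma shows that any test errs with probability at least $7/8-\log2/\log3>0.24$. Hence $R_1(n)\ge0.24\,\e/16\ge\e/70$.
\end{proof}

Now let $f$ be drawn from a prior $\pi$ with finite support $\Theta\subset\F$. We write
$$
a=Tf,\qquad f_t=\E(f\mid\X_t)\in\F,\qquad a_t=\E(a\mid\X_t)=Tf_t .
$$

\begin{Lemma}\label{lrisk}
For $j\ge1$ and $q\ge1$, we have $R_q(n)\le jR_q(jn)$ and $R_q(n)\le C(q)R_1(n)$. Moreover,
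\begin{equation}\label{bayes}
R(n)\le C\,\sup_\pi\ \inf_{t\le13n}\ \E\|a-a_t\|,
\end{equation}
where the supremum is over finitely supported priors.
\end{Lemma}

\begin{proof}
Fix $g\in\F$ and add to $N$ an independent Poisson process with mean measure $(j-1)ng\,d\mu$. The result has mean measure $jnf'\,d\mu$, where $f'=g+(f-g)/j\in\F$. Since $Tf=Tg+j(Tf'-Tg)$, the first inequality follows.

For the second one we use the median device of \cite{ny}. Fix an integer $l>q$ and split $[0,n]$ into $2l-1$ equal intervals. By the first inequality, this yields $2l-1$ independent estimators with mean error at most $\rho=2(2l-1)R_1(n)$. Select one of them that is the center of a smallest ball containing $l$ of them. If $l$ estimators are within $x$ of $Tf$, then the selected one is within $3x$ of $Tf$. So its error exceeds $3x$ with probability at most $\binom{2l-1}{l}(\rho/x)^l$. Integrating over $x$ gives the claim.

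In view of these two facts, (\ref{bayes}) follows once we show that
\begin{equation}\label{mm}
R_1(n)\le2\sup_\pi\inf_{t\le n}\E\|a-a_t\|
\end{equation}
for all $n$. Embed $\B$ isometrically in $\ell_\infty$. The laws of the observations are dominated by the law $Q$ that corresponds to a positive integrable intensity. Consider all sequences $\hat T=(\hat T_i)_{i\ge1}$ of elements of $\L_\infty(Q)$ bounded by $\sup_\F\|Tf\|$. They form a convex set, which is compact for the product of the weak-$*$ topologies. The risk $\E_f\sup_i|\hat T_i-(Tf)_i|$ is the supremum of the continuous affine functions
$$
\hat T\longmapsto\E_f\sum_iu_i\bigl(\hat T_i-(Tf)_i\bigr),
$$
over finite sequences $(u_i)$ of measurable functions with $\sum_i|u_i|\le1$. So it is convex and lower semicontinuous. The integrated risk is affine in $\pi$. By the minimax theorem \cite{fan}, some $\hat T$ has maximal risk at most $\sup_\pi\inf_{t\le n}\E\|a-a_t\|$. Replacing $\hat T$ by an almost nearest point of a countable dense subset of $T(\F)$ gives (\ref{mm}).
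\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{pmain}

The lower bound follows from Lemma \ref{lphi} and from the fact that one estimator is a list. For the upper bound, we fix a prior with finite support $\Theta$ and use (\ref{bayes}). The Hilbert structure is only needed at the end.

A \emph{label at time $t$} is the block $B$ that contains $f$ in some $\X_t$-measurable random partition of $\Theta$. For $u\ge t$ and a block $b$, let $p_u(b)$ be the posterior probability of $b$ given $\X_u$. Let $f_{b,u}$ be the posterior mean of $f$ given $\X_u$ and $B=b$. Blocks with $p_u(b)=0$ are ignored. Since $\F$ is convex and $T$ is affine,
$$
f_{B,u}\in\F,\qquad a_{B,u}:=\E(a\mid B,\X_u)=Tf_{B,u}.
$$
The entropy of the label is $H_u(B)=\E[-\log p_u(B)]$. We shall also use the following inequality, valid for every $\sigma$-field $\G$, every $\G$-measurable $Y$ and every $q\ge1$:
\begin{equation}\label{two}
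\bigl(\E\|a-\E(a\mid\G)\|^q\bigr)^{1/q}\le2\bigl(\E\|a-Y\|^q\bigr)^{1/q}.
\end{equation}

The first lemma is a form of the classical formula for the information in a Poisson channel \cite{kab}.

\begin{Lemma}\label{linfo}
Let $B$ be a label at time $t$ and let $\tau>0$. There is a deterministic $u\in[t,t+\tau]$ such that
$$
\E K(f_{B,u},f_u)\le H_t(B)/\tau .
$$
\end{Lemma}

\begin{proof}
Given $\X_t$, the partition is fixed. In the filtration $(\X_u)$, points arrive with intensity $f_u(x)\,du\,d\mu(x)$. By the Bayes formula, a point at $x$ multiplies $p_u(b)$ by $f_{b,u}(x)/f_u(x)$, these quantities being taken just before the jump. Between points,
$$
\frac{d}{du}\,p_u(b)=p_u(b)\bigl(\|f_u\|_1-\|f_{b,u}\|_1\bigr).
$$
We compute the drift of $S_u=\sum_bp_u(b)\log p_u(b)$. The motion between points contributes
$$
\sum_bp_u(b)\log p_u(b)\,\bigl(\|f_u\|_1-\|f_{b,u}\|_1\bigr).
$$
The jumps contribute the opposite of this quantity, plus
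$$
\sum_bp_u(b)\int f_{b,u}\log\frac{f_{b,u}}{f_u}\,d\mu=\sum_bp_u(b)K(f_{b,u},f_u).
$$
The last equality uses $f_u=\sum_bp_u(b)f_{b,u}$. Since $\Theta$ is finite, $S_u$, its derivative between points and the jump rate are bounded. Taking expectations, we obtain
$$
\int_t^{t+\tau}\E K(f_{B,u},f_u)\,du=H_t(B)-H_{t+\tau}(B)\le H_t(B),
$$
which proves the lemma.
\end{proof}

The next lemma is the key step.

\begin{Lemma}\label{lmerge}
Let $B$ be a label at time $t$ with $H_t(B)\le r$, where $r>0$. Let $s\ge1$ and $m>0$. There are $u\in[t,t+mr/s]$ and a label $B'$ at time $u$, obtained by merging blocks of $B$, such that
$$
H_u(B')\le4s,\qquad\E\|a_{B,u}-a_{B',u}\|^2\le8\,\bar\p_s(m)^2 .
$$
\end{Lemma}

\begin{proof}
Apply Lemma \ref{linfo} with $\tau=mr/s$. This gives $u$ such that $m\,\E K(f_{B,u},f_u)\le s$. For a block $b$, let $J(b)$ be the smallest positive integer $j$ such that
$$
mK(f_{b,u},f_u)\le js .
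$$
It is finite because $f_u\ge p_u(b)f_{b,u}$. The variable $J=J(B)$ satisfies $\E J\le2$.

Work conditionally on $\X_u$ and fix $j$. Among the blocks with $J(b)=j$, choose a maximal family such that the points $Tf_{b,u}$ are at mutual distances larger than $\p_{js}(m)$. The functions $f_{b,u}$ and the center $f_u$ all belong to $\F$. So, by definition of $\p_{js}(m)$, this family has fewer than $e^{js}$ members.

By maximality, each block with $J(b)=j$ can be attached to a member of the family whose point is within $\p_{js}(m)$ of $Tf_{b,u}$. We merge the blocks attached to the same member, and we do this for every $j$. All choices are made greedily, along a fixed ordering of the subsets of $\Theta$, so the new partition is $\X_u$-measurable. Let $B'$ be the corresponding label.

Comparing the law of $J$ with the distribution $(2^{-j})_{j\ge1}$ shows that its entropy is at most $(\log2)\,\E J$. Given $\X_u$ and $J=j$, the label $B'$ takes fewer than $e^{js}$ values. Hence
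$$
H_u(B')\le(\log2+s)\,\E J\le4s .
$$
Finally, $a_{B',u}$ is an average of points that are within $2\p_{Js}(m)$ of $a_{B,u}$. So
$$
\|a_{B,u}-a_{B',u}\|^2\le4\p_{Js}(m)^2\le4J\,\bar\p_s(m)^2 ,
$$
and we take expectations.
\end{proof}

A label with bounded entropy can be dropped.

\begin{Lemma}\label{llast}
Let $B$ be a label at time $t$ with $H_t(B)\le4$. There is $u\le t+4n$ such that
$$
\E\|a-a_u\|\le2\,\E\|a-a_{B,t}\|+4\p_1(n).
$$
\end{Lemma}

\begin{proof}
Lemma \ref{linfo} with $\tau=4n$ gives $u$ such that $n\,\E K(f_{B,u},f_u)\le1$. By (\ref{radius}), $\E\|a_{B,u}-a_u\|\le4\p_1(n)$. By (\ref{two}), $\E\|a-a_{B,u}\|\le2\,\E\|a-a_{B,t}\|$.
\end{proof}

We now build a sequence of labels. Fix $\Lambda>\Lambda_L(n)$ and an $\X_n$-measurable list of at most $\exp(2^L)$ estimators whose list risk is at most $\Lambda$. Partition $\Theta$ according to the first element of the list that is nearest to $Tf$. This defines a label $B_L$ at time $t_L=n$, with $H_{t_L}(B_L)\le2^L$. The nearest element $Y$ is a function of $B_L$ and $\X_n$, and
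\begin{equation}\label{start}
\E\|a-Y\|^2\le\Lambda^2 .
\end{equation}

Let $\alpha_0,\dots,\alpha_{L-1}$ be positive numbers with sum at most $1$. For $k=L-1,\dots,0$, apply Lemma \ref{lmerge} to $B_{k+1}$ with
$$
r=2^{k+3},\qquad s=2^k,\qquad m=\alpha_kn .
$$
We obtain a time $t_k\in[t_{k+1},t_{k+1}+8\alpha_kn]$ and a label $B_k$ with $H_{t_k}(B_k)\le2^{k+2}$, which is the bound required at the next step. At the end, $t_0\le9n$ and $H_{t_0}(B_0)\le4$.

Let $\G_k$ be generated by $B_k$ and $\X_{t_k}$, and let $\G_k'$ be generated by $B_{k+1}$ and $\X_{t_k}$. Write $a_\G=\E(a\mid\G)$. By Lemma \ref{lmerge} and (\ref{scale}),
\begin{equation}\label{zigzag}
\G_{k+1}\subset\G_k'\supset\G_k,\qquad\E\|a_{\G_k'}-a_{\G_k}\|^2\le8\,\alpha_k^{-2}\,\bar\p_{2^k}(n)^2 .
\end{equation}
By Lemma \ref{llast},
\begin{equation}\label{end}
\inf_{t\le13n}\E\|a-a_t\|\le2\,\E\|a-a_{\G_0}\|+4\p_1(n).
\end{equation}

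Now assume that $\B$ is a Hilbert space, and set $v(\G)=\E\|a-a_\G\|^2$. The Pythagorean theorem gives $v(\G_L)\le\Lambda^2$ and
$$
v(\G_k)=v(\G_k')+\E\|a_{\G_k'}-a_{\G_k}\|^2,\qquad v(\G_k')\le v(\G_{k+1}).
$$
Therefore
\begin{equation}\label{pyth}
v(\G_0)\le v(\G_L)+8\sum_{k=0}^{L-1}\alpha_k^{-2}\,\bar\p_{2^k}(n)^2 .
\end{equation}
With $\alpha_k=1/L$, this gives $v(\G_0)\le\Lambda^2+8L^3\p(n)^2$. The bound does not depend on the prior. We conclude by (\ref{end}) and (\ref{bayes}), letting $\Lambda$ decrease to $\Lambda_L(n)$.\qed

\subsection{Proof of Theorem \ref{sum}}

We may assume that $S=\sum_{k\ge0}\bar\p_{2^k}(n)^{2/3}$ is finite. Given a prior, choose $L$ such that $\log\mathrm{card}(\Theta)\le2^L$. Start the construction of Section \ref{pmain} from the partition of $\Theta$ into singletons, so that $v(\G_L)=0$. With $\alpha_k=\bar\p_{2^k}(n)^{2/3}/S$, inequality (\ref{pyth}) gives $v(\G_0)\le8S^3$. Since $\p_1(n)\le S^{3/2}$, the first claim follows from (\ref{end}) and (\ref{bayes}).

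Under (\ref{peak}), set $\gamma'=\min(\gamma,1/2)$. Then $\bar\p_s(n)\le\e\min(s/r_*,r_*/s)^{\gamma'}$ for all $s\ge1$. Summing two geometric series gives $S\le C(\gamma)\e^{2/3}$.\qed

\subsection{Proof of Theorem \ref{support}}

Here $C$ may depend on $A$, $d$ and $\p(1)$, and we write $\p=\p(n)$. By Theorem \ref{main}, it is enough to find $L\le C\log n$ such that
\begin{equation}\label{goal}
\Lambda_L(n)^2\le C\p^2\log n .
\end{equation}

Let $D$ be the set of indices $k$ such that $\chi_k(x)>0$ for some point $x$ of $N$. If $N$ has more than $n^5$ points, the list is $\{0\}$. This event has probability at most $An^{-4}$. Otherwise $\mathrm{card}(D)\le2^dn^5$, and the list consists of all sums $\sum_{k\in D}y_k$, where $y_k$ runs over the centers given by Assumption 3 with $\e=n^{-7}$. The logarithm of the size of the list is at most $2^dAn^{5+7A}$, so we may take $L\le C\log n$.

Fix $f\in\F$ and set
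$$
m_k=\int\chi_kf,\qquad c_k=\min\Bigl(1,\frac1{nm_k}\Bigr),\qquad h_k=\frac{c_k\chi_kf}{A},\qquad w_k=\|h_k\|_2^2 .
$$
The probability that $k\notin D$ is at most $e^{-nm_k}\le c_k^2$. At most $2^d$ functions $\chi_k$ are non-zero at any point. So the mean squared distance from $f$ to the list is at most
\begin{equation}\label{miss}
2\,\E\Bigl\|\sum_{k\notin D}\chi_kf\Bigr\|_2^2+Cn^{-4}\le C\sum_kw_k+Cn^{-4}.
\end{equation}
Since $\p\ge\p(1)/n$, it remains to prove that $\sum_kw_k\le C\p^2\log n$. We split $\Z^d$ into its $2^d$ classes modulo $2$ and work in one class. The $h_k$ then have disjoint supports.

By Assumption 2, all finite sums of distinct $h_k$ belong to $\F$, and so does $0$. Moreover $\int h_k\le1/n$ and $\sum_k\int h_k\le1$. As $K(0,h_k)=\int h_k$, inequality (\ref{radius}) gives $w_k\le4\p^2$.

Let $j_0=\lceil\log_2n\rceil$ and $z_j=2^{-j}\cdot4\p^2$. For $0\le j<j_0$, group $j$ consists of the indices with $z_j/2<w_k\le z_j$. Group $j_0$ consists of the indices with $w_k\le z_{j_0}$. Let $I$ be a finite subset of group $j$ and let $W=\sum_{k\in I}w_k$. We claim that
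\begin{equation}\label{group}
W\le1024\,\p^2 .
\end{equation}
We may assume that $W\ge32\p^2$, so that $r:=W/(8z_j)\ge2^j\ge1$.

For $\omega\in\{0,1\}^I$, let $f_\omega=\sum_{k\in I}\omega_kh_k$, and let $g=\sum_{k\in I}h_k$. By Hoeffding's inequality, for each $\omega'$ the proportion of $\omega$ such that $\|f_\omega-f_{\omega'}\|_2^2\le W/4$ is at most
$$
\exp\Bigl(-\frac{W^2}{8\sum_{k\in I}w_k^2}\Bigr)\le e^{-r}.
$$
So a maximal family of functions $f_\omega$ at mutual distances larger than $\sqrt W/2$ has at least $e^r$ members. Furthermore,
$$
nK(f_\omega,g)\le n\sum_{k\in I}\int h_k\le\min\{\mathrm{card}(I),n\}\le16r .
$$
Indeed, $\mathrm{card}(I)\le2W/z_j=16r$ if $j<j_0$, and $n\le2^{j_0}\le r$ if $j=j_0$. Hence $\sqrt W/2\le\p_r(n/16)\le16\p$, which is (\ref{group}).

Summing (\ref{group}) over the $j_0+1$ groups and the $2^d$ classes, and using (\ref{miss}), we obtain (\ref{goal}).\qed

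\subsection{Proof of Theorem \ref{norms}}

The proof of the lower bound did not use the Hilbert structure.

For the first point, we replace the variance by the gap in Jensen's inequality, in the spirit of Pisier's martingale inequalities \cite{pis}. By Lemma \ref{lrisk}, there is an $\X_n$-measurable estimator $\hat T$ such that
$$
\sup_{f\in\F}\bigl(\E_f\|\hat T-Tf\|^{2q}\bigr)^{1/(2q)}\le\rho:=C(q)R(n).
$$
Fix a prior and let $Z=a-\hat T$. For $\G\supset\X_n$, set
$$
Z_\G=\E(Z\mid\G)=a_\G-\hat T,\qquad\Gamma(\G)=\E\|Z\|^q-\E\|Z_\G\|^q .
$$
By Jensen's inequality, $\Gamma$ does not increase when $\G$ is enlarged. If $\X_n\subset\G\subset\G'$, the inequality $x^q-y^q\le qx^{q-1}|x-y|$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{jump}
\Gamma(\G)-\Gamma(\G')\le q\rho^{q-1}\bigl(\E\|a_{\G'}-a_\G\|^2\bigr)^{1/2}.
\end{equation}
Next apply (\ref{uc}) to $x=Z$ and $y=Z_\G$, and note that $\E\|(Z+Z_\G)/2\|^q\ge\E\|Z_\G\|^q$. This gives
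\begin{equation}\label{coerc}
\Gamma(\G)\ge2^{1-q}c_0\,\E\|a-a_\G\|^q .
\end{equation}

We use the labels of Section \ref{pmain} with $\alpha_k=1/L$. Apply (\ref{jump}) to $\G=\G_L$, taking for $\G'$ the $\sigma$-field generated by $\G_L$ and $f$, for which $\Gamma(\G')=0$. With (\ref{two}) and (\ref{start}), we get $\Gamma(\G_L)\le2q\rho^{q-1}\Lambda$. By (\ref{zigzag}) and (\ref{jump}),
$$
\Gamma(\G_k)\le\Gamma(\G_{k+1})+3q\rho^{q-1}L\p(n).
$$
So $\Gamma(\G_0)\le3q\rho^{q-1}(\Lambda+L^2\p(n))$. Combining this with (\ref{coerc}), (\ref{end}) and (\ref{bayes}), we find
$$
R(n)\le C(q,c_0)\Bigl[R(n)^{1-1/q}\bigl(\Lambda+L^2\p(n)\bigr)^{1/q}+\p(n)\Bigr].
$$
Since $T(\F)$ is bounded, $R(n)$ is finite. Solving this inequality for $R(n)$ proves the first point.

For an arbitrary norm, our bound on the error doubles at each step, so we use fewer and larger steps. Let
$$
j=\lceil\sqrt L\rceil,\qquad\kappa=2^{L/j},\qquad m=\frac n{j\kappa},\qquad s_i=\kappa^{j-i}\quad(0\le i\le j).
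$$
Start from the label given by the list, whose entropy is at most $s_0$. For $i=1,\dots,j$, apply Lemma \ref{lmerge} with $r=4s_{i-1}$, $s=s_i$ and this value of $m$. Each step takes a time at most $4n/j$, and the last label has entropy at most $4$.

Let $d_i$ be the value of $\E\|a-a_{B,t}\|$ for the label and the time reached after $i$ steps. By (\ref{two}), (\ref{start}) and (\ref{scale}),
$$
d_0\le2\Lambda,\qquad d_i\le2d_{i-1}+3j\kappa\,\p(n).
$$
Hence $d_j\le2^j(2\Lambda+3j\kappa\,\p(n))$. Since $2^jj\kappa\le4\cdot8^{\sqrt L}$, Lemma \ref{llast} and (\ref{bayes}) prove the second point.\qed

\subsection{Proof of Corollary \ref{iid} and of Remark \ref{gauss}}\label{pother}

The divergence between two samples of size $n$ is $nK(f,g)$, so the lower bound is proved as in Lemma \ref{lphi}.

For the upper bound, draw a Poisson variable $M$ with mean $n/2$, conditioned on $M\le n$, and keep the first $M$ observations. We obtain the Poisson process with mean measure $(n/2)f\,d\mu$, conditioned on an event of probability at least $1/2$. By Lemma \ref{lrisk},
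$$
R^{\rm iid}(n)\le\sqrt2\,R(n/2)\le2\sqrt2\,R(n).
$$

In Gaussian white noise, $\X_t$ is generated by the process $dY_u=f\,du+dW_u$ up to time $t$. The laws are again dominated, and the increments are independent. Two arguments change. In Lemma \ref{lrisk}, the variable $g+(Y_n/n-g)/j$ is an observation of $g+(f-g)/j$ with noise level $1/(j\sqrt n)$, and we add noise to reach the level $1/\sqrt{jn}$. In Lemma \ref{linfo}, the posterior satisfies
$$
dp_u(b)=p_u(b)\,\langle f_{b,u}-f_u,\ dY_u-f_u\,du\rangle .
$$
By It\^o's formula, the drift of $S_u$ is $\sum_bp_u(b)|f_{b,u}-f_u|^2/2$, as required.\qed

\subsection{Proof of Theorem \ref{gap}}

Let $I_1,\dots,I_n$ be disjoint intervals, where $I_i$ has length $i$. Let $\F$ be the set of functions
$$
f_\theta=\sum_{i=1}^n\frac{\theta_i}{n\,i}\,\mathbf 1_{I_i},\qquad\theta\in[1,2]^n .
$$
The numbers of points in the intervals are sufficient. They are independent Poisson variables with means $\theta_i$. We have
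$$
\|f_\theta-f_{\theta'}\|_2^2=\frac1{n^2}\sum_i\frac{(\theta_i-\theta_i')^2}{i},\qquad nK(f_\theta,f_{\theta'})\ge\frac14\sum_i(\theta_i-\theta_i')^2 .
$$
Under the uniform prior on $\{1,2\}^n$, the quadratic Bayes risk of each coordinate is a positive absolute constant. So $R(n)\ge c\sqrt{\log n}/n$.

For an integer $m\ge0$, cut $[1,2]^n$ into boxes by dividing the $i$th side into $\lceil\sqrt{m/i}\,\rceil$ equal parts, for each $i\le\min(m,n)$. The number of boxes is at most
$$
2^m(m^m/m!)^{1/2}\le(2\sqrt e)^m .
$$
Two points of the same box satisfy $\sum_{i\le\min(m,n)}(\theta_i-\theta_i')^2/i\le1$. Taking $m=n$ in (\ref{cover}) gives $\Lambda_L(n)\le1/n$.

Now consider a family admissible for $\p_r(n)$, and take $m=\lfloor r/2\rfloor$. There are fewer than $e^r$ boxes, so two members $\theta,\theta'$ of the family lie in the same box. Both are at Euclidean distance at most $2\sqrt r$ from the parameter of the center. Hence
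$$
\sum_{i>m}\frac{(\theta_i-\theta_i')^2}{i}\le\frac{16r}{m+1}\le32 .
$$
Therefore $\p(n)\le\sqrt{33}/n$, and the theorem follows.\qed

\begin{thebibliography}{99}
\bibitem{bcl} Ball, K., Carlen, E.A., Lieb, E.H. \textit{Sharp uniform convexity and smoothness inequalities for trace norms}, Invent. Math. \textbf{115}, (1994).
\bibitem{br} Bickel, P.J., Ritov, Y. \textit{Estimating integrated squared density derivatives: sharp best order of convergence estimates}, Sankhy\=a A \textbf{50}, (1988).
\bibitem{bir83} Birg\'e, L. \textit{Approximation dans les espaces m\'etriques et th\'eorie de l'estimation}, Z. Wahrsch. Verw. Gebiete \textbf{65}, (1983).
\bibitem{bir07} Birg\'e, L. \textit{Model selection for Poisson processes}, IMS Lecture Notes Monogr. Ser. \textbf{55}, (2007).
\bibitem{bir14} Birg\'e, L. \textit{Model selection for density estimation with $\L_2$-loss}, Probab. Theory Related Fields \textbf{158}, (2014).
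\bibitem{chen} Chen, F., Foster, D.J., Han, Y., Qian, J., Rakhlin, A., Xu, Y. \textit{Assouad, Fano, and Le Cam with interaction: a unifying lower bound framework and characterization for bandit learnability}, NeurIPS, (2024).
\bibitem{dvr} Dong, S., Van Roy, B. \textit{An information-theoretic analysis for Thompson sampling with many actions}, NeurIPS, (2018).
\bibitem{dl} Donoho, D.L., Liu, R.C. \textit{Geometrizing rates of convergence, II}, Ann. Statist. \textbf{19}, (1991).
\bibitem{fan} Fan, K. \textit{Minimax theorems}, Proc. Nat. Acad. Sci. USA \textbf{39}, (1953).
\bibitem{frss} Foster, D.J., Rakhlin, A., Sekhari, A., Sridharan, K. \textit{On the complexity of adversarial decision making}, NeurIPS, (2022).
\bibitem{gl} Goldenshluger, A., Lepski, O. \textit{On adaptive minimax density estimation on $\R^d$}, Probab. Theory Related Fields \textbf{159}, (2014).
\bibitem{has} Has'minskii, R.Z. \textit{A lower bound on the risks of nonparametric estimates of densities in the uniform metric}, Theory Probab. Appl. \textbf{23}, (1978).
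\bibitem{jll} Juditsky, A., Lambert-Lacroix, S. \textit{On minimax density estimation on $\R$}, Bernoulli \textbf{10}, (2004).
\bibitem{jn09} Juditsky, A., Nemirovski, A. \textit{Nonparametric estimation by convex programming}, Ann. Statist. \textbf{37}, (2009).
\bibitem{jn18} Juditsky, A., Nemirovski, A. \textit{Near-optimality of linear recovery from indirect observations}, Math. Stat. Learn. \textbf{1}, (2018).
\bibitem{kab} Kabanov, Yu.M. \textit{The capacity of a channel of the Poisson type}, Theory Probab. Appl. \textbf{23}, (1978).
\bibitem{lmr} Lacour, C., Massart, P., Rivoirard, V. \textit{Is model selection possible for the $\ell_p$-loss? PCO estimation for regression models}, arXiv:2504.11217, (2025).
\bibitem{ls} Lattimore, T., Szepesv\'ari, C. \textit{An information-theoretic approach to minimax regret in partial monitoring}, COLT, (2019).
\bibitem{lecam} Le Cam, L. \textit{Convergence of estimates under dimensionality restrictions}, Ann. Statist. \textbf{1}, (1973).
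\bibitem{lw} Lepski, O., Willer, T. \textit{Estimation in the convolution structure density model. Part II: adaptation over the scale of anisotropic classes}, arXiv:1704.04420, (2017).
\bibitem{ny} Nemirovski, A., Yudin, D. \textit{Problem complexity and method efficiency in optimization}, Wiley, 1983.
\bibitem{ney} Neykov, M. \textit{On the minimax rate of the Gaussian sequence model under bounded convex constraints}, IEEE Trans. Inform. Theory \textbf{69}, (2023).
\bibitem{pis} Pisier, G. \textit{Martingales with values in uniformly convex spaces}, Israel J. Math. \textbf{20}, (1975).
\bibitem{pw} Polyanskiy, Y., Wu, Y. \textit{Dualizing Le Cam's method for functional estimation, with applications to estimating the unseens}, arXiv:1902.05616, (2019).
\bibitem{rr08} Reynaud-Bouret, P., Rivoirard, V. \textit{Adaptive thresholding estimation of a Poisson intensity with infinite support}, arXiv:0801.3157, (2008).
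\bibitem{rr10} Reynaud-Bouret, P., Rivoirard, V. \textit{Near optimal thresholding estimation of a Poisson intensity on the real line}, Electron. J. Stat. \textbf{4}, (2010).
\bibitem{rrt} Reynaud-Bouret, P., Rivoirard, V., Tuleau-Malot, C. \textit{Adaptive density estimation: a curse of support?}, J. Statist. Plann. Inference \textbf{141}, (2011).
\bibitem{rvr} Russo, D., Van Roy, B. \textit{An information-theoretic analysis of Thompson sampling}, J. Mach. Learn. Res. \textbf{17}, (2016).
\bibitem{sn} Shrotriya, S., Neykov, M. \textit{Revisiting Le Cam's equation: exact minimax rates over convex density classes}, preprint, (2022).
\bibitem{yb} Yang, Y., Barron, A. \textit{Information-theoretic determination of minimax rates of convergence}, Ann. Statist. \textbf{27}, (1999).
\end{thebibliography}

\end{document}
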